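\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}
\begin{titlepage}
\title{How elastic can geometric scattering be?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the inelastic ring around a geometric (reflective) core without neglecting the real part of the amplitude, from unitarity and a dispersion relation at fixed energy. If the real part carries a small fraction, at most $x/\ln s$ with $x\ge2$, of the total cross-section, then $\sigma_{inel}/\sigma_{tot}\ge x^{-Cx}/\ln s$. For an arbitrary real part, $\ln^2s$ growth of $\sigma_{tot}$ forces $\sigma_{inel}\ge\exp(-C\ln s/\ln\ln s)$. Explicit amplitudes show that both bounds are optimal up to the constants in the exponents.
\end{abstract}
\end{titlepage}
\setcounter{page}{2}

Two asymptotic regimes are usually considered for a total cross-section that grows as fast as the Froissart--Martin bound \cite{fm} permits. Absorptive scattering leads to
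\begin{equation}\label{bd}
\sigma_{el}(s)/\sigma_{tot}(s)\to1/2,
\end{equation}
and geometric, or reflective, scattering leads to
\begin{equation}\label{rd}
\sigma_{el}(s)/\sigma_{tot}(s)\to1 .
\end{equation}
Troshin and Tyurin \cite{tt13} proposed to distinguish them by the ratio ${\cal R}(s,b)=\sigma_{el}(s,b)/\sigma_{tot}(s,b)$ at fixed impact parameter $b$. They take the amplitude $f(s,b)$ to be pure imaginary, so that $S=1+2if$ is real and ${\cal R}>1/2$ means $S<0$. On its way to the value $1$ at large $b$, the function $S$ must then cross zero, where the inelastic overlap function has its maximum $1/4$. The geometric core is thus bordered by a black ring. In the $U$--matrix model this ring gives $\sigma_{inel}\sim\ln s$, so the limit (\ref{rd}) is approached as $1/\ln s$ \cite{edge}. Several analyses of the LHC data report the onset of this picture \cite{data}.

The weak point of the argument is the real part. A complex $S$ can pass from $-1$ to $1$ along the unit circle, with no inelasticity at all. It has therefore been objected that $\im f>1/2$ need not produce a ring \cite{nek}, and that the conclusion depends on the chosen phase \cite{bron}. The recent defence of the pure imaginary approximation \cite{tt26} relies on data analyses and on the $U$--matrix form of the amplitude.

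Known general results do not settle the question. Scattering implies some production \cite{aks}, but the best model-independent high-energy lower bound known to us is that of Martin and Roy \cite{mr},
\begin{equation}\label{mr}
\sigma_{inel}>\mbox{const}\cdot s^{-5/2}\exp\Big[-\frac{\sqrt s}{4}\Big(N+\frac52\Big)\ln s\Big],
\end{equation}
for pions, in units of the pion mass, with the amplitude bounded by $s^N$.

We determine here how much inelasticity geometric scattering requires when the amplitude is complex. The ring survives a real part of the size that crossing produces, and (\ref{rd}) then cannot be approached faster than $1/\ln s$. A larger real part can remove the ring, and we find the optimal rate at which it does so. No unitarization scheme is used. The idea that analyticity in angular momentum limits the variation of partial waves is due to Kinoshita, Loeffel and Martin \cite{klm}. The new step is to apply it to the unitarity defect $1-|S|^2$ and to the phase of $S$.

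We consider spinless particles and work with exact partial waves. All quantities are measured in a fixed mass unit, $k\simeq\sqrt s/2$ is the c.m.\ momentum, and
\[
L=\ln s,\qquad b_l=\frac{l+1/2}{k},\qquad T(z)=\sum_l(2l+1)f_lP_l(z),\qquad S_l=1+2if_l .
\]
The inelastic overlap is $h_l=\im f_l-|f_l|^2=(1-|S_l|^2)/4$. We define
\[
\{\sigma_{tot},\ \sigma_{inel},\ \sigma_{re}\}=\frac{4\pi}{k^2}\sum_l(2l+1)\,\{\im f_l,\ h_l,\ (\re f_l)^2\},
\]
so that $\sigma_{re}$ is the part of $\sigma_{el}$ due to the real part of the amplitude. Fix an integer $N\ge1$ and a mass $\mu>0$. An amplitude is called \emph{admissible} at the energy $s$ if it has two properties.
\begin{itemize}
\item[(U)] $|S_l|\le1$ for all $l$.
\item[(A)] $T(z)$ is holomorphic in the plane cut along the real rays $|z|\ge z_0=\cosh(\mu/k)$, and $|T(z)|\le s^N(1+|z|)^N$ there.
\end{itemize}
Property (A) is the fixed-energy content of the Mandelstam representation \cite{mand} with finitely many subtractions.\footnote{Exchange poles on the cuts with polynomially bounded residues may be added. They contribute terms that obey the same estimate (\ref{fg}) below.} Throughout, $s$ is sufficiently large, and $c$, $C$ denote positive constants that depend only on $N$ and $\mu$ and may change from line to line.

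A wave with $\im f_l>1/2$ has $\re S_l<0$ and ${\cal R}=|f_l|^2/\im f_l>1/2$. Our first result concerns the border of a region of such waves.

\medskip\noindent{\bf Theorem 1.} {\it Let the amplitude be admissible.

(a) Suppose that $\im f_l\ge1/2\ge\im f_{l+2}$ for some $l$ with $R=b_l\ge s^{-1/10}$. Let $x\ge2+L\sigma_{re}/R^2$ and $x\ln x\le cL$. Then the annulus $|b-R|\le CR\,x\ln x/L$ contains waves with inelastic overlap at least $x^{-Cx}$, and it contributes at least $x^{-Cx}R^2/L$ to $\sigma_{inel}$.

(b) Suppose that $\sigma_{tot}\ge s^{-1/6}$. Let $x\ge2+L\sigma_{re}/\sigma_{tot}$ and $x\ln x\le cL$. Then}
\begin{equation}\label{main}
1-\frac{\sigma_{el}}{\sigma_{tot}}\ge\frac{x^{-Cx}}{\ln s}.
\end{equation}

The case treated in \cite{tt13} is $\sigma_{re}=0$. The proof needs three lemmas. We write $g^\#(w)=\overline{g(\bar w)}$. We also use the standard estimate $|g'(w_0)|\le2\sup|\re g|/\varrho$ for $g$ holomorphic in $|w-w_0|<\varrho$, and call it the gradient estimate.

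\medskip\noindent{\bf Lemma 1.} {\it Let $g$ be holomorphic in $|w-w_0|<\varrho$, with $w_0$ real. Suppose that $|g|\le M$ on the real diameter and $|g|\le Me^K$ in the disk, where $K\ge1$. Then}
\[
|g(w)|\le Me^{2K|\im w|/\varrho}\quad(|w-w_0|\le\varrho/2),\qquad |g'(w_0)|\le6MK/\varrho .
\]

\noindent{\it Proof.} In either half-disk the harmonic measure of the semicircle is
\[
\frac2\pi\arctan\frac{2\varrho|\im w|}{\varrho^2-|w-w_0|^2},
\]
which is at most $2|\im w|/\varrho$ for $|w-w_0|\le\varrho/2$. The two-constants theorem \cite{rans} gives the first bound. Cauchy's inequality on the circle of radius $\varrho/(2K)$ gives the second. $\square$

\medskip\noindent{\bf Lemma 2.} {\it Put $\Lambda=(N+1)L$ and $l_0=N+1$. For each parity of $l$ there is a function $S(b)$, holomorphic in $\re b>b_{l_0}$, which equals $S_l$ at the points $b_l$ of that parity with $l>l_0$. It obeys
\begin{equation}\label{fg}
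|S(b)-1|\le\tfrac12e^{\Lambda-\mu\re b},\qquad |S(b)|\le e^\Lambda .
\end{equation}
For real $b\ge2s^{-1/8}$,}
\begin{equation}\label{bern}
|S(w)|\le2e^{4\Lambda|\im w|/b}\quad(|w-b|\le b/4),\qquad |S'(b)|\le24\Lambda/b .
\end{equation}

\noindent{\it Proof.} By (A), the Froissart--Gribov formula holds for $l\ge l_0$:
\[
f_l=\frac1\pi\int_{z_0}^\infty\big[D_+(z)+(-1)^lD_-(z)\big]Q_l(z)\,dz,\qquad|D_\pm(z)|\le s^N(1+z)^N .
\]
Fix the sign $(-1)^l$ and let $l$ be complex. The representation
\[
Q_l(\cosh\xi)=\int_\xi^\infty\frac{e^{-(l+1/2)\alpha}\,d\alpha}{\sqrt{2\cosh\alpha-2\cosh\xi}}
\]
gives $|Q_l(\cosh\xi)|\le e^{-(\re l-l_0)\xi}Q_{l_0}(\cosh\xi)$ for $\re l\ge l_0$. Since $\xi\ge\mu/k$ and $(1+z)^NQ_{l_0}(z)$ is integrable on $(1,\infty)$, (\ref{fg}) follows.

Unitarity holds only at the points $b_l$, so it has to be extended to the real axis. Put $\beta=s^{-1/4}$ and $G(b)=e^{-\Lambda\beta/b}S(b)$, and let $M$ be the supremum of $|G|$ over real $b>b_{l_0}$. We have $|G|\le e^\Lambda$ in the half-plane and $|G|\le1$ for real $b\le\beta$. Suppose that $M>1$. For $b\ge\beta$, Lemma 1 with $\varrho=b/2$ gives $|G'(b)|\le12M\Lambda/\beta$. Each interval $[b,b+2/k]$ contains a point $b_l$ of the chosen parity, and $|G|\le1$ there. Hence $M\le1+24M\Lambda/(k\beta)$, so $M\le1+o(1)$.

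It follows that $|S(b)|\le2$ for $b\ge s^{-1/8}$. A second use of Lemma 1 with $\varrho=b/2$ gives (\ref{bern}). $\square$

\medskip
The next lemma is the main step. If scattering near the border is almost elastic, $S$ has no zeros in a wide complex neighbourhood. Its phase is then analytic there and cannot make an isolated quick turn, so the real part of the amplitude must occupy a wide annulus.

\medskip\noindent{\bf Lemma 3.} {\it There are absolute constants $D_0,c_0>0$ with the following property. Let $D\ge D_0$, and let $S(X)$ be holomorphic in $|X|\le D$ with $|S|\le2e^{4|\im X|}$. Suppose that $\re S(0)=0$ and $\big|1-|S|^2\big|\le e^{-20D}$ on $[-D,D]$. Then}
\[
\int_{-D}^D(\im S)^2\,dX\ge c_0\,\frac{D}{\ln D}.
\]

\noindent{\it Proof.} The function $E=1-SS^\#$ is bounded by $e^{9D}$ in the disk and by $e^{-20D}$ on its real diameter. Lemma 1 gives $|E|\le e^{-20D+58|\im X|}\le1/2$ for $|X|\le D/4$. In this smaller disk, therefore, $S$ has no zeros and $e^{-D}/4\le|S|\le2e^D$. By the gradient estimate applied to $\ln S$, the function
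\[
\psi=\frac1{2i}\Big(\frac{S'}{S}-\frac{(S^\#)'}{S^\#}\Big)
\]
obeys $|\psi|\le32$ for $|X|\le D/8$. On the real axis $\psi=\varphi'$, where $\varphi=\arg S$. Also $\sin^2\varphi(0)=1$ and $(\im S)^2\ge\frac12\sin^2\varphi$. It is enough to bound $\int\sin^2\varphi\,dX$ from below.

Put $w=10^{-5}D/\ln D$. If $|\varphi-\varphi(0)|\le\pi/4$ on $[-w,w]$, this integral is at least $w$ and we are done. Otherwise $|\psi|\ge\pi/(4w)$ at some point of $[-w,w]$. Consider
\[
G(X)=\psi(X)\exp(-512X^2\ln D/D^2),
\]
and let $M$ be the maximum of $|G|$ on $[-D/8,D/8]$. For large $D$ we have $M\ge1/(2w)\ge1/D$. For real $X$ with $D/16\le|X|\le D/8$ we have $|G|\le32D^{-2}<M$. So the maximum is attained at a point $X_1$ with $|X_1|<D/16$.

In the disk $|X|\le D/8$ we have $|G|\le32D^8\le MD^{10}$. Lemma 1 with $\varrho=D/32$ gives $|G'|\le1920M\ln D/D$ for real $|X|\le3D/32$. Hence $M/2\le|G|\le M$ on the interval
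\[
I=[X_1-\ell,X_1+\ell],\qquad \ell=D/(4000\ln D).
\]
The Gaussian factor is at most $1$ and varies on $I$ by less than a factor $2$. Thus $\psi$ keeps its sign on $I$, and the extreme values of $|\psi|$ there satisfy $\psi_{min}\ge1/(4w)$ and $\psi_{max}\le4\psi_{min}$.

The phase is therefore monotonic on $I$ and changes by $\Delta\varphi\ge2\ell\psi_{min}\ge\ell/(2w)>\pi$. The mean of $\sin^2\varphi$ over a range of $\varphi$ longer than $\pi$ is at least $1/4$, so
\[
\int_I\sin^2\varphi\,dX\ge\frac{\Delta\varphi}{4\psi_{max}}\ge\frac\ell8 .\qquad\square
\]

\noindent{\it Proof of Theorem 1.} (a) Take the function $S$ of Lemma 2 for the parity of $l$. By continuity, $\re S(R')=0$ for some $R'\in[R,R+2/k]$. Use the variable $X=\Lambda(b-R')/R'$. By (\ref{bern}), $|S|\le2e^{4|\im X|}$ for $|X|\le\Lambda/4$. On the real part of this disk, $(\im S)^2$ and $H=1-|S|^2$ are Lipschitz functions of $X$ with an absolute constant.

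The waves of this parity form a lattice with spacing $\Delta X=2\Lambda/(kR')\le\eta$, where $\eta=s^{-1/3}$. A wave at the point $b$ contributes $(2\pi b/k)(\im S)^2$ to $\sigma_{re}$ and $(2\pi b/k)H$ to $\sigma_{inel}$. For $|X|\le\Lambda/4$ we have $2\pi b/k\ge2R^2\Delta X/\Lambda$. Comparing the sum with the integral, we get
\[
\int_{-\Lambda/4}^{\Lambda/4}(\im S)^2dX\le\frac{\Lambda\sigma_{re}}{2R^2}+C\Lambda\eta\le(N+1)x .
\]

Take $D=C'x\ln x$, with $C'$ so large that $D\ge D_0$ and $c_0D/\ln D>(N+1)x$ for all $x\ge2$. The condition $x\ln x\le cL$ with a small $c$ ensures $D\le L/100$. Then $D<\Lambda/4$ and $e^{-20D}\ge s^{-1/5}\gg\eta$. By Lemma 3, $|H(X_*)|>e^{-20D}$ at some real $X_*$ with $|X_*|\le D$.

Since $H\ge0$ on the lattice, $H\ge-C\eta$ between its points, so $H(X_*)$ is positive. Thus $H\ge e^{-20D}/2$ on an interval about $X_*$ of length $ce^{-20D}\gg\Delta X$. The waves in this interval have overlap at least $e^{-20D}/8$ and contribute at least $cR^2e^{-40D}/\Lambda$ to $\sigma_{inel}$. This proves (a).

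(b) We may assume $\sigma_{inel}\le\sigma_{tot}/16$, since otherwise there is nothing to prove. The condition on $x$ gives $\sigma_{re}\le\sigma_{tot}/16$. The identity
\begin{equation}\label{un}
h_l+(\re f_l)^2=\im f_l\,(1-\im f_l)
\end{equation}
shows that the waves with $\im f_l<1/2$ contribute at most $2(\sigma_{inel}+\sigma_{re})\le\sigma_{tot}/4$ to $\sigma_{tot}$. Let $l$ be the largest index with $\im f_l\ge1/2$. Then $4\pi(l+1)^2/k^2\ge3\sigma_{tot}/4$, so $R=b_l$ satisfies $R^2\ge\sigma_{tot}/20$. Now apply (a) with $20x$ in place of $x$. $\square$

\medskip
The size of $x$ can be controlled by a measurable quantity, the forward ratio $\rho=\re T(1)/\im T(1)$. Unitarity gives $|\re f_l|\le1/2$. If all $\re f_l$ are non-negative, it follows that $\sigma_{re}\le\rho\,\sigma_{tot}/2$, and Theorem 1(b) has the following consequence.

\medskip\noindent{\bf Corollary.} {\it Let the amplitude be admissible, with $\sigma_{tot}\ge s^{-1/6}$, all $\re f_l\ge0$, and $\rho\le A/\ln s$ for a fixed $A$. Then $\sigma_{inel}\ge c_A\,\sigma_{tot}/\ln s$ with $c_A>0$. In particular, $\ln^2s$ growth of $\sigma_{tot}$ forces $\sigma_{inel}$ to grow at least as $\ln s$.}

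\medskip
These conditions on the real part are what crossing and monotonic growth give.\footnote{This paragraph and the next use the impact--parameter representation, with corrections suppressed by a power of $s$ dropped, as in \cite{tt13}. The theorems and the Corollary do not depend on them.} Monotonic energy dependence of ${\cal R}$ is assumed in \cite{tt13}, where ${\cal R}=\im f$. Suppose accordingly that $\im f$ increases with $Y=\ln s$ at fixed $b$. For a crossing-even amplitude, integrating the dispersion relation in energy by parts gives Bode's formula \cite{bode}
\[
\re f(Y,b)=\frac1\pi\int\ln\coth\frac{|Y-Y'|}{2}\;d\,\im f(Y',b)\ge0 .
\]
(Its derivative form was applied to reflective scattering in \cite{analyt}.) Integration over $b$ gives the same relation between $\rho\,\sigma_{tot}$ and $\sigma_{tot}$. The kernel decays exponentially and has integral $\pi/2$, so
\[
\int_L^{2L}\rho\,\sigma_{tot}\,dY\le\frac\pi2\,\sigma_{tot}(3L)+o(1).
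\]
If $\sigma_{tot}$ stays between two constant multiples of $Y^\gamma$, with $0\le\gamma\le2$, then $\int_L^{2L}\rho\,dY$ is bounded. The Corollary then applies on all but an arbitrarily small fraction of the interval $[L,2L]$.

A real part of this size cannot simply be neglected. By (\ref{un}), an edge of constant width contributes an amount of order $\ln s$ to the sum $\sigma_{inel}+\sigma_{re}$, and $\sigma_{re}$ may be of that same order. For example, take $S=(1+ig)/(1-ig)$ with $g=se^{-\mu b}$. This amplitude is crossing-even, has $\im f$ increasing with energy, and has a geometric core of radius $L/\mu$. Yet $\sigma_{inel}=0$. It is excluded by (A), because it has poles at complex $b$.

We now drop every restriction on the real part.

\medskip\noindent{\bf Theorem 2.} {\it Let the amplitude be admissible and let $0<\delta\le1/2$. If $\sigma_{inel}\le s^{-\delta}$, then
\begin{equation}\label{fro}
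\sigma_{tot}\le C(\ln s)^{2-c\delta}.
\end{equation}
In particular, for each $A>0$ there is a constant $C_A$ such that $\sigma_{tot}\ge A\ln^2s$ implies}
\begin{equation}\label{free}
\sigma_{inel}\ge\exp\Big(-C_A\frac{\ln s}{\ln\ln s}\Big).
\end{equation}

\noindent{\it Proof.} Put $B=4\Lambda/\mu$. By (\ref{fg}), the waves with $b_l>B$ contribute $o(1)$ to $\sigma_{tot}$. Hence $\sigma_{tot}\le CL^2$, which proves (\ref{fro}) for $\delta<1/\ln L$. Let $\delta\ge1/\ln L$, so that $s^\delta$ exceeds every power of $L$. The argument below applies to each parity separately.

First we show that $|H(b)|\le\epsilon$ for real $b\ge1$, where $H=1-|S|^2$ and $\epsilon=s^{-\delta/3}$. By (\ref{bern}), $|H'|\le96\Lambda/b$. Unitarity on the lattice then gives $H\ge-C\Lambda/k\ge-\epsilon$. If $H(b)>\epsilon$, then $H\ge\epsilon/2$ on an interval of length $\epsilon b/(192\Lambda)\gg1/k$. This interval would contribute at least $c\epsilon^2/\Lambda>s^{-\delta}$ to $\sigma_{inel}$, a contradiction.

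Next, $E=1-SS^\#$ is bounded by $\epsilon e^{3\Lambda}$ in the half-plane. Lemma 1 with $\varrho=b/2$ gives
\[
|E(b+iy)|\le\epsilon\,e^{12\Lambda|y|/b},\qquad b\ge2,\quad|y|\le b/4 .
\]
Put $\theta=\delta/(150(N+1))$. In the sector $\re b>2$, $|\arg b|<2\theta$ we obtain $|E|\le s^{-\delta/6}\le1/2$. There $S$ has no zeros and $e^{-\Lambda}/2\le|S|\le e^\Lambda$.

Let $\Phi=\ln S$ be the branch that vanishes at infinity, and let $\Omega$ be the region $4\le|b|\le B$, $|\arg b|\le\theta$. On the outer arc of $\Omega$, (\ref{fg}) gives $|\Phi|\le e^{-\Lambda}$. The gradient estimate gives $|\Phi'|\le C\Lambda/(\theta|b|)$ in $\Omega$. Integrating inwards along rays, we find $|\Phi|\le L^2$ in $\Omega$.

Put $p=\pi/(2\theta)$. The harmonic function
\[
\omega(b)=\re(b/B)^p-(4/B)^p
\]
is at most $1$ on the outer arc and at most $0$ on the rest of the boundary of $\Omega$. By the maximum principle, $\ln|\Phi|\le2\ln L-\Lambda\omega$ in $\Omega$. For real $b$ between $b_*=BL^{-1/(2p)}$ and $B$ we have $\omega\ge L^{-1/2}/2$, and so $|\Phi|\le L^2e^{-\sqrt L}$.

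Thus all the waves beyond $b_*$ together contribute $o(1)$, and
\[
\sigma_{tot}\le4\pi b_*^2+o(1)\le CL^{2-1/p},\qquad\frac1p=\frac{\delta}{75\pi(N+1)} .
\]
This is (\ref{fro}). For (\ref{free}), take $\delta=C_A/\ln L$ with $C_A$ so large that $Ce^{-cC_A}<A$. $\square$

\medskip
The bound (\ref{free}) decreases more slowly than any power of $s$, while (\ref{mr}) is exponentially small in $\sqrt s$. The hypotheses differ. Martin and Roy need a smaller analyticity domain and no growth of $\sigma_{tot}$, but they use elastic unitarity in the crossed channel, which we do not.

It remains to show that the forms of (\ref{main}) and (\ref{free}) cannot be improved, even for an amplitude with a fully reflective core.

\medskip\noindent{\bf Theorem 3.} {\it Let $N\ge2$. There is a radius $R$, asymptotically proportional to $\ln s$, with the following property. For all large $s$ there are admissible amplitudes with $S_l\to-1$ for $b_l\le(1-\varepsilon)R$ (for any fixed $\varepsilon>0$) and $\sigma_{tot}=4\pi R^2(1+o(1))$, of each of the following two kinds.

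(a) For any prescribed $x$ with $C\le x\le L^{1/3}$,
\[
2+L\frac{\sigma_{re}}{\sigma_{tot}}\le x,\qquad\max_lh_l\le x^{-cx},\qquad\frac{\sigma_{inel}}{\sigma_{tot}}\le\frac{x^{-cx}}{L}.
\]

(b) Both $\max_lh_l$ and $\sigma_{inel}$ are at most $\exp(-cL/\ln L)$.}

\medskip\noindent{\it Proof.} Put $d=\lfloor L/8\rfloor$, $\lambda=d/(4\mu)$ and
\[
\zeta(b)=\frac{e^{-b/\lambda}}{1+b/\lambda},\qquad\Psi(\zeta)=\sum_{j\ge d/4}\binom dj\zeta^j(1-\zeta)^{d-j}.
\]
Define $R$ by $\zeta(R)=3/4$. It is a fixed multiple of $\lambda$. Since $\Psi$ is a binomial tail probability, the inequalities of Markov and Hoeffding give
\begin{equation}\label{psi}
0\le\Psi\le\min(1,4\zeta),\qquad1-\Psi\le e^{-d/8}\quad(\zeta\ge1/2).
\end{equation}
Let $P(\zeta)$ be any complex polynomial of degree at most $d$ with $|P|\le1$ on $[0,1]$. Set $S_l=1+\Psi\,(P-1)$ at $\zeta=\zeta(b_l)$. Then
\begin{equation}\label{hl}
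4h_l=\Psi(1-|P|^2)+\Psi(1-\Psi)|1-P|^2\ge0,
\end{equation}
so (U) holds.

To check (A), write $\Psi(P-1)=\sum_{d/4\le j\le2d}c_j\zeta^j$. This polynomial is bounded by $2$ on $[0,1]$. By the Bernstein--Walsh inequality \cite{rans}, it is bounded by $2(3+\sqrt8)^{2d}\le2s^{0.45}$ on the unit circle, and the same number bounds each $|c_j|$. Let $\gamma_j(v)=v^{j-1}e^{-v}/(j-1)!$ for $v>0$, and $\gamma_j(v)=0$ otherwise. Then
\[
\zeta(b)^j=\int g_j(y)e^{-by}dy,\qquad g_j(y)=\lambda\gamma_j(\lambda y-j),
\]
and $g_j$ is supported in $y\ge j/\lambda\ge\mu$. From $\gamma_j'=\gamma_{j-1}-\gamma_j$ we get $|g_j'|\le\lambda^2$ and $\int|g_j'|\le2\lambda$. The generating function of the Legendre polynomials and an integration by parts give
\[
\sum_l(2l+1)\zeta(b_l)^jP_l(z)=2k\int\frac{g_j'(y)\,dy}{\sqrt{2\cosh(y/k)-2z}} .
\]
This is holomorphic off the ray $z\ge z_0$. Let $\cosh(y_z/k)$, with $y_z\ge\mu$, be the point of that ray nearest to $z$. For $y\ge\mu$,
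\[
|2\cosh(y/k)-2z|\ge2\mu|y-y_z|/k^2 ,
\]
so the sum is at most $Ck^2\lambda^2$ in modulus, uniformly in $z$. Hence $|T|\le Cs^{1.45}L^3\le s^2$, which proves (A).

In both constructions below, $P\to-1$ for $\zeta>3/4$ and $P\to1$ for $\zeta<3/4$, uniformly away from $\zeta=3/4$. Together with (\ref{psi}), this gives the stated behaviour of $S_l$ and $\sigma_{tot}$. We also note that $k^{-2}\sum_l(2l+1)\Psi\le C\lambda^2$.

(a) Take an integer $n$, larger than a fixed constant and at most $L^{1/3}$, and put $m=\lfloor d/(3n+12)\rfloor$. Write $\zeta=\cos^2(\alpha/2)$ with $0\le\alpha\le\pi$. Define
\[
J(\alpha)=\kappa\Big(\frac{\sin(m\alpha/2)}{\sin(\alpha/2)}\Big)^4\cos^{2m}\frac\alpha2,\qquad\chi=\int_{-\pi/3}^{\pi/3}J(\alpha-\alpha')\,d\alpha',
\]
where $\kappa$ normalizes the integral of $J$ over a period to $1$. This is Jackson's kernel with an extra damping factor. The range $|\alpha|\le1/m$ shows that $\kappa\le Cm^{-3}$, so
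\[
J(\alpha)\le Cm(1+m|\alpha|)^{-4}\cos^{2m}(\alpha/2),\qquad|\alpha|\le\pi .
\]
The function $\chi$ is a polynomial in $\zeta$ of degree at most $3m$, with $0\le\chi\le1$. It differs from the indicator of $\alpha<\pi/3$ by at most $C(1+m|\alpha-\pi/3|)^{-3}$. For $\zeta\le1/2$ it is at most $Cme^{-cm}$.

Put $v=\chi(1-\chi)$. Near $b=R$ the variable $\alpha$ is a smooth function of $b/\lambda$ with non-zero derivative. The estimate for $\chi$ and (\ref{psi}) therefore give
\begin{equation}\label{ed}
k^{-2}\sum_l(2l+1)\,\Psi v\le C\lambda^2/m .
\end{equation}

The function $q(\chi)=(e^{i\pi\chi}-1+2\chi)/(\chi(1-\chi))$ is entire. Let $q_n$ be its Taylor polynomial of degree $n$. Cauchy's inequality on $|\chi|=n$ gives $|q-q_n|\le\delta_n$ on $[0,1]$, where $\delta_n=n^{-n/2}$. Set
\[
P=(1-2\delta_nv)\big(1-2\chi+v\,q_n(\chi)\big).
\]
Its degree in $\zeta$ is at most $3m(n+4)\le d$. The second factor differs from $e^{i\pi\chi}$ by at most $\delta_nv$. Hence
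\[
1-3\delta_nv\le|P|\le1,\qquad|\im P|\le Cv,\qquad|1-P|\le C\chi .
\]
From (\ref{psi}), (\ref{hl}) and (\ref{ed}) we obtain
\[
h_l\le C\Psi\,(\delta_nv+m^2e^{-cm}),\qquad\frac{\sigma_{re}}{\sigma_{tot}}\le\frac Cm,\qquad\frac{\sigma_{inel}}{\sigma_{tot}}\le C\Big(\frac{\delta_n}m+m^2e^{-cm}\Big).
\]
Here $m$ is of order $L/n\ge L^{2/3}$, so $m^2e^{-cm}$ is negligible compared with $\delta_n/m$. Choosing $n=\lfloor x/C''\rfloor$ with a large constant $C''$ proves (a).

(b) Put $p=\lceil\log_2L\rceil$, $u=4(1-\zeta)$ and $\chi=\pi\exp(-u^p)$. Consider the Bernstein ellipse with foci $\zeta=0,1$ and parameter $\varrho=1+1/(2p)$. Inside it, $u$ lies within distance $1/p$ of $[0,4]$, so either $|u|\le1$ or $|\arg u|\le\pi/(2p)$. In both cases $|\chi|\le\pi e$.

Bernstein's theorem \cite{tref} states that a function holomorphic and bounded by $M$ in this ellipse is approximated on $[0,1]$ by a polynomial of degree $d$ to within $2M\varrho^{-d}/(\varrho-1)$. So there is a polynomial $P_*$ of degree at most $d$ with
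\[
|P_*-e^{i\chi}|\le\epsilon=\exp(-cL/\ln L)\quad\mbox{on }[0,1].
\]
Set $P=P_*/(1+\epsilon)$. Then $0\le1-|P|^2\le4\epsilon$. For $\zeta\le1/2$ we have $\chi\le\pi e^{-2^p}\le\pi/s$, so $|1-P|\le C\epsilon$. Now (\ref{psi}) and (\ref{hl}) give $h_l\le C\epsilon\Psi$ and $\sigma_{inel}\le C\lambda^2\epsilon$. This proves (b), with a smaller $c$. $\square$

\medskip
Theorems 1 and 3 locate the limit of the picture proposed in \cite{tt13}. For a core whose area is comparable to $\sigma_{tot}$, a ring with inelastic overlap bounded away from zero is guaranteed when $\sigma_{re}/\sigma_{tot}=O(1/\ln s)$. It is not guaranteed by any weaker upper bound on this ratio. At the same threshold, the rate $1/\ln s$ found in the $U$--matrix model is the fastest possible approach to the limit (\ref{rd}).

Some comments on the experimental situation and on the scope of these results are needed. The value $\rho\approx0.1$ measured at $\sqrt s=13$ TeV \cite{totem} corresponds to $\rho\ln s\approx2$, with $s$ in GeV$^2$. This is the regime of the Corollary, although the sign of $\re f$ at each $b$ is not measured. Our bounds are asymptotic and their constants are not optimized, so we draw no numerical conclusion for the LHC. They also do not say which of the limits (\ref{bd}) and (\ref{rd}) is realized. Property (A) has not been derived from axiomatic field theory. The amplitudes of Theorem 3 prove optimality under (U) and (A), and they are not crossing symmetric. Whether full crossing symmetry raises the bound (\ref{free}) remains open.

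\end{document}
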